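\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{question}[defn]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hs}{h^*}

\title[Very ample polytopes with non-unimodal $h^*$-vectors]{Very ample lattice polytopes with non-unimodal $h^*$-vectors, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parindent}{0pt}
\begin{abstract}
Hofscheier, Kurylenko and Nill showed by computer that a very ample lattice polytope can have a non-unimodal $h^*$-vector.
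Their example has dimension $58$.
We give a short proof of this fact that needs no computer.
It produces a very ample, non-IDP polytope of dimension $9$ with $h^*$-vector $(1,30,206,462,460,464,0,0,0,0)$.
The polytope arises from a construction of Laso\'n and Micha\l ek by using two even cycles instead of one.
The same lattice point count also proves the original theorem about the $58$-dimensional example by hand.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction and main results}

We begin by fixing notation; see~\cite{beckbook} for background.
Let $P\subset\R^n$ be a \emph{lattice polytope} of dimension $d$, that is, a polytope with vertices in $\Z^n$.
Its \emph{Ehrhart polynomial} $E_P(m)=|mP\cap\Z^n|$ determines its \emph{$\hs$-vector} $(\hs_0,\ldots,\hs_d)$ through
\[
    \sum_{m\ge0}E_P(m)t^m=\frac{\hs_0+\hs_1t+\cdots+\hs_dt^d}{(1-t)^{d+1}}.
\]
This vector is \emph{unimodal} if it first weakly increases and then weakly decreases.
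Call a lattice point of $mP$ \emph{decomposable} if it is a sum of $m$ lattice points of $P$.
The polytope is \emph{IDP} if all lattice points of $mP$ are decomposable for all $m\ge1$, and \emph{very ample} if this holds for all large $m$.

\smallskip

Ferroni and Higashitani~\cite[Question~3.9]{FH} asked whether very ample polytopes have unimodal $\hs$-vectors.
Hofscheier, Kurylenko and Nill~\cite{HKN} found the first counterexample.
Following Balletti's use of Cartesian products~\cite{Balletti}, they took the square of a $29$-dimensional polytope $Q$ of Laso\'n and Micha\l ek~\cite{Mat}.
Their proof quotes~\cite{Mat} for the decomposition properties, obtains the $\hs$-vector of $Q$ from software, and evaluates three alternating sums with $22$-digit values.
Ferroni~\cite{Ferroni} then found counterexamples that are even IDP.
His basic example has dimension $40$, and its $59$-digit coefficients are again obtained by computer.

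\smallskip

In this note we replace these computations by one elementary lattice point count, Proposition~\ref{prop}.
A counterexample of dimension $9$ follows in a few lines of arithmetic with at most three digits (Theorem~\ref{thm:small}).
A reader who only wants a very ample polytope with non-unimodal $\hs$-vector may stop there.
Afterwards we deduce the theorem of~\cite{HKN} for their own polytope (Theorem~\ref{thm:main}), quoting only classical identities of Euler and Vandermonde.

\medskip

Here is the construction.
Fix $s\ge1$ and integers $k_j\ge2$ and $a_j\ge k_j+2$ for $j=1,\ldots,s$.
For one such pair $(k,a)$, put $u_i\coloneqq e_i+e_{i+1}\in\Z^{2k}$, with indices modulo $2k$, and call
\[
    (u_1,a),\ (u_2,0),\ \ldots,\ (u_{2k},0)\ \in\ \R^{2k}\times\R
\]
its \emph{generators}.
Place the generators of $(k_j,a_j)$ in the $j$th summand of $\bigoplus_j(\R^{2k_j}\times\R)$, and let $S$ be the convex hull of all of them.
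We write points of this space as $(x,y)$, with $x=(x^1,\ldots,x^s)$, $x^j\in\R^{2k_j}$ and $y\in\R^s$, and define
\[
    P=P(k_1,a_1;\ldots;k_s,a_s)\coloneqq S+\bigl(\{0\}\times[0,1]^s\bigr).
\]
For $s=1$ this is the polytope $\mathcal P_{k,a}$ of~\cite{Mat}, and the polytope used in~\cite{HKN} is $Q\coloneqq P(15,332)$.
Our description of the fibres over one cycle follows the computation of the gap vector in~\cite[Theorem~12]{Mat}.
Polytopes fibred in boxes also appear in~\cite{Ferroni}, where the base is a simplex.

\begin{prop}\label{prop}
    Let $K=2k_1+\cdots+2k_s$. Then:
    \begin{enumerate}
        \item $P$ has dimension $K-1$ and $2^sK$ vertices,
        \item $P$ is very ample and is not IDP,
        \item $E_P(m)$ is the coefficient of $t^m$ in
        \[
            \prod_{j=1}^s\frac{(m+1)(1-t^{k_j})+a_jt^{k_j}}{(1-t)^{2k_j}}.
        \]
    \end{enumerate}
\end{prop}

\begin{proof}
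    Consider one cycle first.
    Let $C_k$ be the set of lattice points in the cone spanned by $u_1,\ldots,u_{2k}$.
    For $z\in C_k$, the equation $z=\sum\mu_iu_i$ says that $z_i=\mu_{i-1}+\mu_i$ for all $i$.
    So a solution $\mu$ is unique up to adding real multiples of $\varepsilon=(1,-1,\ldots,1,-1)$, and it is integral as soon as one entry is.
    The nonnegative solutions therefore form a segment
    \[
        \lambda(z)+\tau\varepsilon,\qquad 0\le\tau\le c(z).
    \]
    Both endpoints have a zero entry, so $\lambda(z)$ and $c(z)$ are integral.
    Put $\deg z=\sum_i\lambda_i(z)$.
    The pairs $(z,\tau)$ with $\tau\in\{0,\ldots,c(z)\}$ correspond bijectively to the vectors $\mu\in\Z_{\ge0}^{2k}$, and $\tau\ge1$ means that $\mu_1,\mu_3,\ldots,\mu_{2k-1}$ are all positive.
    Hence
    \begin{equation}\label{eq:cycle}
        \sum_{z\in C_k}c(z)\,t^{\deg z}=\frac{t^k}{(1-t)^{2k}},
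        \qquad
        \sum_{z\in C_k}t^{\deg z}=\frac{1-t^k}{(1-t)^{2k}}.
    \end{equation}

    Now $mS$ consists of the nonnegative combinations of the generators with coefficient sum $m$.
    So a lattice point $(x,y)$ lies in $mP$ if and only if $x^j\in C_{k_j}$ for all $j$, $\sum_j\deg x^j=m$, and
    \begin{equation}\label{eq:fibre}
        y_j-a_j\lambda_1(x^j)=a_j\tau_j+\rho_j
        \quad\text{for some real }\tau_j\in[0,c(x^j)],\ \rho_j\in[0,m].
    \end{equation}
    For given $x$ this leaves $\prod_j\bigl(m+1+a_jc(x^j)\bigr)$ choices of $y$, so~\eqref{eq:cycle} gives~(3).

    \smallskip

    For $m=1$ all $c(x^j)$ vanish by~\eqref{eq:cycle}, as $k_j\ge2$.
    Thus the lattice points of $P$ are the sums of a generator and a vertex of the cube.
    It follows that a lattice point of $mP$ is decomposable exactly when all $\tau_j$ and $\rho_j$ in~\eqref{eq:fibre} can be chosen integral.
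    If $m\ge\max_ja_j$, this is always possible, because the intervals $a_j\tau+[0,m]$ for consecutive integers $\tau$ meet.
    It is impossible for $m=k_1$ and the point with $x^1=(1,\ldots,1)$, $y_1=k_1+1$ and all other coordinates zero: here $\lambda_1(x^1)=0$, $c(x^1)=1$ and $m<y_1<a_1$.
    This proves~(2).

    \smallskip

    The generators project to $K$ distinct $0/1$-vectors in $x$-space.
    These are the vertices of the projection of $P$, which has dimension $\sum_j(2k_j-1)-1$.
    All fibres have dimension $s$, and the face above each of the $K$ vertices is a unit cube.
    As $P$ is the convex hull of these cubes, (1) follows.
\end{proof}

To read off $\hs$-vectors we use one standard rule.
Call $(h_r)$ the \emph{$n$-numerator} of a sequence $f$ if $\sum_{m\ge0}f(m)t^m=(1-t)^{-n}\sum_{r\ge0}h_rt^r$ as formal power series, and put $h_{-1}=0$.
Applying $t\frac{d}{dt}+\alpha$ shows that the $(n+1)$-numerator of $(m+\alpha)f(m)$ has entries
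\begin{equation}\label{eq:rule}
    (r+\alpha)\,h_r+(n+1-r-\alpha)\,h_{r-1}.
\end{equation}

\begin{thm}\label{thm:small}
    The polytope $R\coloneqq P(2,25;3,12)$ has dimension $9$ and $40$ vertices.
    It is very ample and not IDP, and it has the non-unimodal $\hs$-vector
    \[
        (1,\ 30,\ 206,\ 462,\ 460,\ 464,\ 0,\ 0,\ 0,\ 0).
    \]
\end{thm}

\begin{proof}
    By Proposition~\ref{prop}, only the $\hs$-vector remains to be found.
    With $a=25$ and $b=12$, the number $E_R(m)$ is the coefficient of $t^m$ in
    \[
        (m+1)^2\,\frac{1+2t+2t^2+t^3}{(1-t)^8}
        +(m+1)\,\frac{a(t^2+t^3+t^4)+b(t^3+t^4)}{(1-t)^9}
        +\frac{ab\,t^5}{(1-t)^{10}}.
    \]
    Two applications of~\eqref{eq:rule} with $\alpha=1$ to the first term give
    \[
        (1,2,2,1)\mapsto(1,11,18,14,4)\mapsto(1,30,131,164,90,16).
    \]
    Applying it once to the second term and adding up, we obtain
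    \begin{align*}
        (\hs_0,\ldots,\hs_5)&=(1,30,131,164,90,16)+a\,(0,0,3,10,10,4)\\
        &\qquad+b\,(0,0,0,4,10,4)+ab\,(0,0,0,0,0,1)\\
        &=(1,30,206,462,460,464),
    \end{align*}
    and all later entries vanish.
\end{proof}

The proof explains the dip.
The difference $\hs_3-\hs_4=74-6b$ does not depend on $a$, whereas $\hs_5-\hs_4=(a-6)(b-6)-110$.
So every $b\in\{7,\ldots,12\}$ works for all large $a$.

\medskip

We now turn to the polytope $Q=P(15,332)$ and the main theorem of~\cite{HKN}.

\begin{thm}[Hofscheier, Kurylenko, Nill]\label{thm:main}
    The polytope $Q\times Q$ has dimension $58$ and $3600$ vertices.
    It is very ample and not IDP, and its $\hs$-vector is not unimodal.
\end{thm}

\begin{proof}
    A lattice point of $m(Q\times Q)$ is decomposable if and only if both of its components are.
    So Proposition~\ref{prop} gives everything but the last claim.
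    With $A=\binom{m+29}{29}$ and $B=\binom{m+14}{29}$, it also gives $E_Q(m)=(m+1)A-(m-331)B$, whence
    \begin{equation}\label{eq:square}
        E_{Q\times Q}(m)=(m+1)^2A^2-2(m+1)(m-331)AB+(m-331)^2B^2.
    \end{equation}
    The $60$-numerator of this sequence is $(\hs_r-\hs_{r-1})$.
    We determine its sign at $r=26$ and $r=27$.

    \smallskip

    For $0\le j\le d$ we have the classical identity\footnote{This is Euler's transformation ${}_2F_1(a,b;c;t)=(1-t)^{c-a-b}\,{}_2F_1(c-a,c-b;c;t)$, see~\cite[Theorem~2.2.5]{AAR}, for $(a,b,c)=(d+j+1,d+1,j+1)$, multiplied by $\binom{d+j}{d}t^j$.}
    \[
        \sum_{m\ge0}\binom{m+d}{d}\binom{m+d-j}{d}t^m
        =\frac{1}{(1-t)^{2d+1}}\sum_r\binom{d+j}{r}\binom{d-j}{d-r}t^r.
    \]
    It gives the $59$-numerators $(N_r)$ of $A^2$ and $AB$, and a shift by $15$ gives that of $B^2$.
    Each has sum $M=\binom{58}{29}$ by Vandermonde's identity.
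    The table lists them, together with $N_r/M$ rounded to five decimals.\footnote{To check the last two rows, start from $\binom{44}{29}/M\approx7.646575\cdot10^{-6}$ and $\binom{29}{14}^2/M\approx0.2000635$. The quotients $N_{r-1}/N_r$ are $\frac{r(r-15)}{(45-r)(30-r)}$ and $\bigl(\frac{r-15}{45-r}\bigr)^2$, respectively. The entries of the first row are below $10^{-7}$.}
    \[
        \renewcommand{\arraystretch}{1.4}
        \begin{array}{c|c|ccccc}
            f & N_r & r=25 & 26 & 27 & 28 & 29\\ \hline
            A^2 & \binom{29}{r}^2 & 0&0&0&0&0\\
            AB & \binom{44}{r}\binom{14}{29-r} & 0.04690&0.01246&0.00208&0.00019&0.00001\\
            B^2 & \binom{29}{r-15}^2 & 0.01334&0.03981&0.08957&0.15317&0.20006
        \end{array}
    \]
    The $58$-numerator of $f$ consists of the partial sums $\sigma_r=N_0+\cdots+N_r$.
    We have $\sigma_{29}=M$ in the first two rows, and $\sigma_{29}=M/2$ in the third by the symmetry $r\mapsto59-r$.
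    So the table also yields $\sigma_{25}/M$ and $\sigma_{26}/M$, by subtraction.

    \smallskip

    Let $p(m)=(m+\alpha)(m+\beta)$ be the monic quadratic that accompanies $f$ in~\eqref{eq:square}.
    By~\eqref{eq:rule}, the $59$-numerator of $(m+\alpha)f$ is
    \[
        T_r=(r+\alpha)N_r+59\sigma_{r-1}=(r+\alpha-59)N_r+59\sigma_r.
    \]
    Apply~\eqref{eq:rule} again, using the first expression for $T_r$ and the second for $T_{r-1}$.
    The $60$-numerator of $pf$ becomes
    \begin{equation}\label{eq:three}
        p(r)N_r-p(r-60)N_{r-1}+3540\,\sigma_{r-1}.
    \end{equation}
    Divide by $M$ and insert the table.
    For $A^2$ we get $3540$ at both $r=26$ and $r=27$.
    The other values are
    \[
        \begin{array}{lr}
            AB,\ r=26: & -27\cdot305\cdot0.01246-33\cdot365\cdot0.04690+3540\cdot0.98526\approx2820.3,\\
            AB,\ r=27: & -28\cdot304\cdot0.00208-32\cdot364\cdot0.01246+3540\cdot0.99772\approx3369.1,\\
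            B^2,\ r=26: & 305^2\cdot0.03981-365^2\cdot0.01334+3540\cdot0.01739\approx1987.7,\\
            B^2,\ r=27: & 304^2\cdot0.08957-364^2\cdot0.03981+3540\cdot0.05720\approx3205.5.
        \end{array}
    \]
    Each of these six values has error at most $(305^2+365^2+4\cdot3540)\cdot5\cdot10^{-6}+0.05<1.5$.
    Therefore~\eqref{eq:square} gives
    \begin{align*}
        (\hs_{26}-\hs_{25})/M&<3540-2\cdot2820.3+1987.7+6<0,\\
        (\hs_{27}-\hs_{26})/M&>3540-2\cdot3369.1+3205.5-6>0.\qedhere
    \end{align*}
\end{proof}

The proof does not use the $\hs$-vector of $Q$.
One application of~\eqref{eq:rule} to Proposition~\ref{prop}(3) shows that it is $(1,30,\ldots,30,346,0,\ldots,0)$, with $346$ in position $15$.
We thus also recover the observation of~\cite{HKN} that Cartesian products of very ample polytopes need not preserve unimodality.

\smallskip

A close relative of $R$ is due to Liu, Tao and Xin~\cite[Theorem~4.4]{LTX}, who noticed that the join of $P(3,111)$ with itself has a non-unimodal $\hs$-vector.
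That join is not very ample: a non-decomposable point of one factor stays non-decomposable when multiples of a vertex of the other factor are added.
In our coordinates, the join thickens the generators of the $j$th cycle in the direction $y_j$ only.
Thickening all generators by the whole square is what gives very ampleness.

\smallskip

We know of no earlier very ample example of dimension below $40$, but we have not shown that $9$ is optimal.

\begin{question}
    Does every very ample polytope of dimension at most $8$ have a unimodal $\hs$-vector?
\end{question}

\begin{thebibliography}{9}

\bibitem{AAR}
G.~E. Andrews, R.~Askey and R.~Roy.
\emph{Special Functions}.
Cambridge University Press, 1999.

\bibitem{Balletti}
G.~Balletti.
A genetic algorithm to search the space of Ehrhart $h^*$-vectors.
\emph{Exp. Math.} 34(4):824--835, 2025.

\bibitem{beckbook}
M.~Beck and S.~Robins.
\emph{Computing the Continuous Discretely}.
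Springer, 2nd edition, 2015.

\bibitem{Ferroni}
L.~Ferroni.
Unimodality shenanigans in Ehrhart theory.
Preprint arXiv:2609.10513, 2026.

\bibitem{FH}
L.~Ferroni and A.~Higashitani.
Examples and counterexamples in Ehrhart theory.
\emph{EMS Surv. Math. Sci.}, 2024. doi:10.4171/EMSS/86, arXiv:2307.10852.

\bibitem{HKN}
J.~Hofscheier, V.~Kurylenko and B.~Nill.
A very ample lattice polytope with a non-unimodal $h^*$-vector.
Preprint arXiv:2608.21507, 2026.

\bibitem{Mat}
M.~Laso\'n and M.~Micha\l ek.
Non-normal very ample polytopes -- constructions and examples.
\emph{Exp. Math.} 26(2):130--137, 2017.

\bibitem{LTX}
F.~Liu, S.~Tao and G.~Xin.
Ehrhart theory of the join of two lattice polytopes.
Preprint arXiv:2606.18794, 2026.

\end{thebibliography}

\end{document}
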